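\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\Push}{\textsc{Push}}
\newcommand{\File}{\textsc{File}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\title{A Simpler Route to Incremental Cycle Detection\\and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bender, Fineman, Gilbert, and Tarjan showed that cycle detection, topological ordering, and strong component maintenance under $m$ arc insertions into an $n$-vertex directed graph can be done deterministically in $O(\min\{m^{1/2},n^{2/3}\}m)$ time, and also in $O(n^2\log n)$ time. We give a simpler proof of both bounds for all three problems. Our dense algorithm is a six-line procedure. It files each arc under the number, between the levels of its ends, that is divisible by the highest power of two. Its time bound is the total capacity of a fixed array of counters. The same procedure serves unchanged for strong components, because the union of all the condensations of a growing graph is acyclic. Our sparse algorithm follows the two searches of the original with a static sort, and one short invariant bounds its levels whether or not the graph has cycles.
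\end{abstract}

\section{Introduction}

A directed graph starts with no arcs and receives them one at a time. We want to know when it first contains a cycle, and to keep its vertices in topological order until then. More generally, we want to keep its strong components, in topological order, throughout. This paper gives a short proof of the main result of Bender, Fineman, Gilbert, and Tarjan~\cite{BFGT11,BFGT16}, whom we call BFGT.

\begin{theorem}[BFGT]\label{thm:main}
Incremental cycle detection, topological ordering, and maintenance of the strong components with a topological order of them can be done deterministically in $O(\min\{m^{1/2},n^{2/3}\}m)$ total time, and also in $O(n^2\log n)$ total time, for $m$ arc insertions into an $n$-vertex graph.
\end{theorem}

Our conventions are those of BFGT. The graph $G$ has no loops or multiple arcs, $n>1$, and $m=\Omega(n)$. Operations on $O(\log n)$-bit integers take constant time. An arc $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. A vertex \emph{reaches} $z$ if there is a path, possibly empty, from it to $z$; an arc reaches $z$ if its head does. We name each strong component by one of its members, its \emph{canonical vertex}. The \emph{condensation} of $G$ is the acyclic graph on the canonical vertices that has an arc $(x,y)$ when $x\ne y$ and $G$ has an arc from the component of $x$ to that of $y$. A numbering of the vertices is a \emph{weak topological numbering} if it strictly increases along every arc, and a \emph{topological numbering} if it is also a bijection onto $\{1,\dots,n\}$.

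We use one outside result: the strong components of a static graph, and a topological order of them, can be found in time linear in the number of vertices and arcs~\cite{Tarjan72}. To store components, we let each vertex point to a record that lists the members of its component and names the canonical one. A merge of two components redirects the pointers of the smaller. Each pointer changes at most $\lg n$ times, where $\lg=\log_2$, so all merges take $O(n\log n)$ time.

Theorem~\ref{thm:main} improved the bounds $O(m^{3/2})$ and $O(n^{5/2})$ of Haeupler et al.~\cite{HKMST12}, who survey the older work. The dense bound for acyclic graphs first appeared in~\cite{BFG09}. Gu\'eneau et al.~\cite{GJCP19} formally verified a variant of the sparse cycle-detection algorithm. Cohen et al.~\cite{CFKR13} derived both bounds for cycle detection from one labeling scheme, at the price of randomization and extra logarithmic factors. For sparse graphs there are now faster randomized algorithms~\cite{BC18,BK20,BDP21}, with expected time $\tilde O(m^{4/3})$. Chen et al.~\cite{CKLMP24} detect cycles and maintain strong components in $m^{1+o(1)}$ time by an interior point method. Their algorithm maintains no topological order, and their bound exceeds $n^2\log n$ on the densest graphs. To our knowledge, the simplest proof of Theorem~\ref{thm:main} has remained that of BFGT.

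We keep their central idea: give each vertex a level that only increases, and justify each increase by exhibiting enough vertices or arcs that reach it. We simplify the proof in three places. (Detailed comparisons refer to the text of~\cite{BFGT11}.)

First, the dense algorithm of BFGT counts arc traversals according to the \emph{distance} between the levels of the two ends. One arc can then hit one counter many times. Their algorithm therefore resets its counters and keeps a bound beside each, and their analysis must separate many distinct arcs from repetitions of one arc. We attach each counter to a fixed \emph{position} among the levels. No arc hits a counter twice, so the resets, the bounds, and the case analysis disappear. Our choice of position is the bucketing rule of radix heaps~\cite{AMOT90}; related power-of-two schedules occur in incremental shortest paths~\cite{PVW20}.

Second, BFGT maintain strong components in dense graphs by modifying their algorithm and extending its analysis. We reduce to the acyclic case and use the level-updating procedure and its time bound as they stand.

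Third, BFGT analyze their sparse algorithm twice. The second analysis, for strong components, has a three-case correctness proof and an accounting of live and dead arcs and components. We treat components from the start and bound the levels by counting what reaches a vertex in $G$, which merging does not affect. Here the gain is mainly in the proof, since the algorithm is assembled from known parts. The two searches are those of BFGT, cutting off the backward search at the current level is due to Gu\'eneau et al.~\cite{GJCP19}, and applying a static algorithm to the searched subgraph follows Haeupler et al.~\cite{HKMST12}. The counting step in both of our level bounds is the one that BFGT use for their dense algorithm. Counts of the arcs that reach a vertex also serve as levels in~\cite{MMNS24}.

Section~\ref{sec:sparse} proves the sparse bound for all three problems. Section~\ref{sec:dense} proves the dense bound for the first two. Section~\ref{sec:ext} records some extensions, and Section~\ref{sec:scc} completes the proof of Theorem~\ref{thm:main} by treating strong components in dense graphs. Section~\ref{sec:conc} concludes.

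\section{A Search-and-Sort Algorithm for Sparse Graphs}\label{sec:sparse}

The algorithm works on components, which we identify with their canonical vertices. It stores arcs of $G$, but whenever it examines one it reads the two ends as components.

Each component $x$ has a \emph{level} $k(x)$, initially $1$, and an integer \emph{index} distinct from all others. Components are ordered by level, with ties broken by index. To move a component to the front of its level, we give it an index one less than the smallest used so far. The list $\Out(x)$ holds all arcs with tail in $x$. A second list $\In(x)$, initially empty, serves the backward search. Between insertions the following hold.

\begin{itemize}
\item[(a)] The components are the strong components of $G$, and their order is topological.
\item[(b)] Every arc in $\In(y)$ has its head in $y$ and its tail on the level of $y$. Every other component on that level with an arc to $y$ has such an arc in $\In(y)$.
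\end{itemize}

An arc from component $v$ to component $w$ is inserted in three steps.

\step{Step 1 (search backward)} Let $B=\{v\}$, and scan the members of $B$ one at a time, each once. To scan $y$, go through the arcs $(x,y)$ in $\In(y)$. If $x=y$, or if this scan has already counted an arc from $x$, delete the arc from $\In(y)$. Otherwise count it and add $x$ to $B$. If the total count reaches $k(v)$, cut off the search at once and let $B=\emptyset$ and $\ell=k(v)+1$. If the search finishes first, let $\ell=k(v)$.

\step{Step 2 (search forward)} Let $F=\emptyset$. Call $\Push(v,w)$, and then add the new arc to $\Out(v)$.

\begin{tabbing}
\qquad\=\quad\=\qquad\=\kill
\>$\Push(x,y)$\\
\>1\>\textbf{if} $k(y)<\ell$ \textbf{then}\\
\>2\>\>set $k(y)=\ell$, empty $\In(y)$, and add $y$ to $F$\\
\>3\>\>call $\Push$ on each arc in $\Out(y)$\\
\>4\>\textbf{if} $k(x)=k(y)$ \textbf{then} add $(x,y)$ to $\In(y)$
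\end{tabbing}

\step{Step 3 (sort)} Let $X=B\cup F$. Run the static algorithm on the graph formed by $X$ and the lists $\In(y)$ for $y\in X$. Merge each strong component found, catenating the lists of its members. Move the resulting components to the front of level $\ell$, so that they appear there in topological order. The first merge signals the first cycle.

\begin{theorem}\label{thm:sparsecorrect}
The algorithm maintains (a) and (b).
\end{theorem}

\begin{proof}
Suppose both hold before an insertion, so that no old arc leads to a lower level. Step 2 pushes the new arc and the arcs out of $F$, once each. A pushed arc ends with its tail on level at most $\ell$ and its head on level at least $\ell$. The tail of any other arc does not rise. So after Step 2 no arc leads to a lower level.

Consider (b). When line 4 is executed, both levels are final and $\In(y)$ will not be emptied again. Thus a pushed arc is listed if its ends finish on one level. If it was listed before, its head started below $\ell$ together with its tail, so the old entry is gone. For an arc that is not pushed, either neither end rises and its status is unchanged, or its head rises above its tail and the list is emptied. Hence (b) holds after Step 2. Merging components on one level preserves it.

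All of $X$ is on level $\ell$. We claim that an arc $(x,y)$ with $x\notin X$ and $y\in X$ comes from a lower level. Otherwise $x$, which did not rise, was on level $\ell$ before the insertion. If the arc is new, this means that the backward search finished, so $x=v\in B$. If it is old, then $y$ was also on level $\ell$ already, so $y\in B$, and the finished search put $x$ in $B$. Both cases contradict $x\notin X$.

By the claim and (b), Step 3 sorts the subgraph induced by $X$, up to loops and multiple arcs. Afterward every arc between distinct components leads forward. For arcs within $X$ this is due to the sort, and for arcs entering $X$ to the claim. For arcs leaving $X$ it holds because $X$ is at the front of its level. Old arcs with no end in $X$ are unaffected. Finally, if $v\notin X$ then $k(v)<\ell\le k(w)$. Since only mutually reachable components were merged, (a) follows.
\end{proof}

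\begin{lemma}\label{lem:sparselevel}
Every level is $O(\min\{m^{1/2},n^{2/3}\})$.
\end{lemma}

\begin{proof}
Say that a vertex \emph{deserves} level $k$ if it is reached by at least $\sum_{i=1}^{k-1}i$ arcs of $G$ and at least $\sum_{i=1}^{k-1}\sqrt i$ vertices of $G$. This forces $k(k-1)/2\le m$ and $\frac23(k-1)^{3/2}\le n$. We show by induction that every vertex deserves the level of its component.

Deserving a level survives insertions and passes from a vertex to all that it reaches. After an insertion, $v$ reaches everything in $F$. So it suffices to show that $v$ deserves level $\ell$ before the insertion. Let $k=k(v)$. If $\ell=k$, this is the induction hypothesis.

Otherwise Step 1 counted $k$ arcs. They join distinct pairs of components on level $k$, all of which reach $v$. Let $u$ be the first of these components in topological order, and let $j$ be the number of others. Then $k\le j(j+1)/2\le j^2$. None of the others reaches $u$, and each counted arc has its head in one of them. Thus $v$ is reached by everything that reaches $u$, and by at least $k$ more arcs and $j\ge\sqrt k$ more vertices. Since $u$ deserves level $k$, $v$ deserves level $k+1$.
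\end{proof}

\begin{theorem}\label{thm:sparsetime}
The algorithm handles $m$ insertions in $O(\min\{m^{1/2},n^{2/3}\}m)$ time and $O(m)$ space.
\end{theorem}

\begin{proof}
Let $L$ be the highest level. An arc is pushed when it is inserted and when its tail rises, so Step 2 takes $O(mL)$ time in all. In Step 1 we recognize repeated tails in constant time by stamping each tail with the serial number of the scan. We charge each deleted entry to the push that created it; the rest of the step takes $O(L)$ time per insertion. Every arc given to the static algorithm was counted or pushed during the current insertion, and every member of $X$ other than $v$ was found through such an arc. So the first two steps pay for Step 3, apart from $O(n\log n)$ time for merges. Lemma~\ref{lem:sparselevel} gives the time bound. Each arc is in one $\Out$ list and appears at most once in an $\In$ list, which gives the space bound.
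\end{proof}

\section{A Checkpoint Algorithm for Dense Graphs}\label{sec:dense}

The algorithm of this section stops at the first cycle. It gives each vertex $x$ a level $k(x)\in\{1,\dots,n\}$, initially $1$, and makes levels increase strictly along arcs. For each arc it picks a checkpoint above the level of the tail and not above that of the head. It ignores the arc until the tail arrives there.

For an integer $p\ge1$, let $r(p)$ be the largest power of two that divides $p$. For integers $1\le a<b\le n$, the \emph{checkpoint} $\cp(a,b)$ is the integer $p$ in $(a,b]$ that maximizes $r(p)$. The numbers $p\pm r(p)$ are multiples of $2r(p)$, so they lie outside $(a,b]$. That is,
\begin{equation}\label{eq:cp}
p-r(p)\le a<p\le b<p+r(p).
\end{equation}
For $b>a+1$, $\cp(a,b)$ is either $b$ or $\cp(a,b-1)$, so we can tabulate all checkpoints in $O(n^2)$ time.

For each vertex $x$ and each $p\in\{1,\dots,n\}$ we keep a list $\Out(x,p)$ of outgoing arcs, initially empty, and a counter $c(x,p)$, initially zero. The counter is \emph{full} when it equals $2r(p)$. To insert an arc $(v,w)$, call $\File(v,w)$.

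\begin{tabbing}
\qquad\=\quad\=\qquad\=\kill
\>$\File(x,y)$\\
\>1\>\textbf{while} $k(x)\ge k(y)$, or else $c(y,\cp(k(x),k(y)))$ is full, \textbf{do}\\
\>2\>\>\textbf{if} $k(y)=n$ \textbf{then} report a cycle and halt\\
\>3\>\>increase $k(y)$ by one\\
\>4\>\>remove all arcs from $\Out(y,k(y))$, and then call $\File$ on each\\
\>5\>let $p=\cp(k(x),k(y))$\\
\>6\>add $(x,y)$ to $\Out(x,p)$ and increase $c(y,p)$ by one
\end{tabbing}

An arc filed under $p$ is not filed again until its tail is on level $p$, and then it gets a larger checkpoint. Hence \emph{no arc increases the same counter twice}.

\begin{lemma}\label{lem:denselevel}
The algorithm reports no cycle while the graph is acyclic.
\end{lemma}

\begin{proof}
Fix a topological numbering $t$ of the last acyclic graph in the sequence. We show that $k(z)\le t(z)$ for all $z$ throughout the insertions that build this graph. This holds initially. Assuming that it has held so far, we show that $k(y)<t(y)$ whenever the test in line 1 succeeds. Then line 2 does not halt, and line 3 preserves the inequality.

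If $k(x)\ge k(y)$, then $k(y)\le t(x)<t(y)$. Otherwise $c(y,p)$ is full, where $p=\cp(k(x),k(y))$. It was filled by $2r(p)$ distinct arcs into $y$. By~\eqref{eq:cp}, the tail of each was on level at least $p-r(p)$ when it was counted. So these tails have $2r(p)$ distinct values of $t$, all at least $p-r(p)$ and all less than $t(y)$. Therefore $t(y)\ge p+r(p)$, which exceeds $k(y)$ by~\eqref{eq:cp}.
\end{proof}

\begin{lemma}\label{lem:calls}
Whether or not a cycle forms, there are at most $n^2$ iterations of the loop and $O(n^2\log n)$ calls of $\File$.
\end{lemma}

\begin{proof}
Each iteration increases a level or halts, so there are at most $n^2$. Each call either enters the loop or increases a counter that is not full. At most $n/2^i$ values $p\le n$ have $r(p)=2^i$, so the total capacity of the counters is
\[
n\sum_{p=1}^n 2r(p)\le 2n^2(\lg n+1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dense}
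The algorithm reports a cycle during the first insertion that creates one. After each earlier insertion, every arc $(x,y)$ is in a list $\Out(x,p)$ with $k(x)<p\le k(y)$, so $k$ is a weak topological numbering. The total time is $O(n^2\log n)$.
\end{theorem}

\begin{proof}
Initialization takes $O(n^2)$ time, and the rest takes constant time per iteration and per call. So Lemma~\ref{lem:calls} gives termination and the time bound. An arc enters $\Out(x,p)$ with $k(x)<p\le k(y)$. Levels only increase, in unit steps, and the arc is removed for refiling as soon as $k(x)=p$. Thus the stated property holds after every insertion that does not halt. It cannot hold in a graph with a cycle, so the insertion that creates one halts. By Lemma~\ref{lem:denselevel}, no earlier insertion does.
\end{proof}

Breaking ties between levels in any way gives a topological order.

\section{Some Extensions}\label{sec:ext}

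Both algorithms compare two vertices in constant time by level and index. They can also keep the order as a doubly linked list, by the method of BFGT. Keep pointers to the first and last vertex of each nonempty level. Deleting a vertex, or moving it to the front of its level, then takes constant time. When a vertex rises by one, place it just after the last other vertex of its old level, if there is one. It is now first on its new level and gets a new smallest index. Treat a larger rise as a sequence of unit rises. There are at most $n$ times as many of these as there are levels, which is within both time bounds.

To output the first cycle, search once from $w$ for a path to $v$, in $O(m)$ time. Neither algorithm needs $m$ in advance. A new vertex can be inserted on level $1$ with a new index. In the dense algorithm, line 2 then uses the current $n$, and the arrays are doubled in each dimension when necessary.

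The dense algorithm as stated uses $O(n^2)$ space. By~\eqref{eq:cp}, however, $\Out(x,p)$ and $c(x,p)$ are in use only while $p-r(p)\le k(x)<p+r(p)$. These ranges are disjoint for distinct $p$ with the same $r(p)$, and $k(x)$ never returns to a range it has left. So each vertex needs only one list and one counter per power of two. Also, $\cp(a,b)$ is $b$ with all bits cleared below the highest bit in which $a$ and $b$ differ, and a table of size $O(n)$ finds this bit from the exclusive-or of $a$ and $b$. This gives deterministically the $O(m+n\log n)$ space bound that \cite{BFGT11} obtains by hashing.

\section{Strong Components in Dense Graphs}\label{sec:scc}

Now let $G$ keep growing after it has cycles. Let $H$ be the graph, on all $n$ vertices, that contains every arc that has so far belonged to the condensation of $G$. A merge never makes a new vertex canonical, so the subgraph of $H$ induced by the current canonical vertices is the current condensation.

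\begin{lemma}\label{lem:union}
The graph $H$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that $H$ has a cycle, and let $(x,y)$ be an arc of the cycle that entered $H$ last. Reachability in $G$ is never lost, so at that time the tail of every arc on the cycle reached its head in $G$. Thus $x$ and $y$ were in the same strong component. But an arc of the condensation joins different components.
\end{proof}

We may therefore run the algorithm of Section~\ref{sec:dense} on $H$. Its levels order the canonical vertices topologically. It remains to find the new components and the new arcs of $H$. We keep the adjacency matrix of $H$, and combine its rows and columns as in~\cite{HKMST12}. To \emph{add} an arc to $H$ means to do nothing if it is present, and otherwise to record it and call $\File$ on it.

To insert an arc into $G$, let $v$ and $w$ be the canonical vertices of its tail and head. If $v\ne w$, do the following.

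\step{Step 1 (find the component)} Search forward from $w$, visiting each vertex at most once. At a visited vertex $x$, examine the lists $\Out(x,p)$ with $k(x)<p\le k(v)$, and follow those of their arcs whose heads are canonical. If $v$ is not visited, let $C=\emptyset$. Otherwise search backward from $v$ along the followed arcs, and let $C$ be the set of vertices found, including $v$.

\step{Step 2 (update $H$)} If $C=\emptyset$, add $(v,w)$ to $H$. Otherwise merge the components in $C$, with $v$ as canonical vertex. For each $z\in C\setminus\{v\}$ and each canonical $x\notin C$, add $(x,v)$ if $(x,z)$ is in $H$, and add $(v,x)$ if $(z,x)$ is in $H$.

\begin{theorem}\label{thm:scccorrect}
The algorithm maintains the strong components, the graph $H$, and a topological order of the components.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dense}, an arc $(x,y)$ on a path from $w$ to $v$ in the old condensation is filed under some $p$ with $k(x)<p\le k(y)\le k(v)$. So Step 1 follows every such path, and $C$ consists of exactly the vertices on these paths. These are the components that the new arc merges. Step 2 then adds exactly the arcs of the new condensation that $H$ lacks. Lemma~\ref{lem:union} and Theorem~\ref{thm:dense} give the order.
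\end{proof}

\begin{theorem}\label{thm:scctime}
The algorithm takes $O(n^2\log n)$ time over all insertions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:union} and Theorem~\ref{thm:dense}, the calls of $\File$ take $O(n^2\log n)$ time in all. Apart from these calls, the two steps spend $O(n)$ time on each vertex of $C\setminus\{v\}$. Such a vertex is never canonical again, so this totals $O(n^2)$. No list is examined at $v$.

Any other visited vertex $x$ stays canonical, and $v$ reaches it in the new condensation. So Step 2 leaves $x$ above the level of $v$. Hence, for each list $\Out(x,p)$ examined in Step 1, Step 2 raises $x$ to level $p$ and refiles every arc of that list. The time spent in $\File$ thus pays for the search at $x$. What remains is $O(1)$ time per insertion and $O(n\log n)$ time for merges.
\end{proof}

The space is $O(n^2)$, and the linked list of Section~\ref{sec:ext} can be kept for the canonical vertices alone. Theorems~\ref{thm:sparsecorrect} and~\ref{thm:sparsetime} give the first bound of Theorem~\ref{thm:main}, and Theorems~\ref{thm:dense}, \ref{thm:scccorrect}, and~\ref{thm:scctime} give the second.

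\section{Concluding Remarks}\label{sec:conc}

In both algorithms, strong components become easy once levels are measured in a graph that only grows: $G$ itself in the sparse case, and the union of its condensations in the dense case. BFGT also give inputs on which their own algorithms meet their time bounds. Those examples concern the particular algorithms, and we have not tried to adapt them.

The logarithm in the dense bound has one source: $r(p)$ averages $\Theta(\log n)$ over $p\le n$. We do not know whether a topological order can be maintained in $O(n^2)$ total time.

\end{document}
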